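\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mgb}{\overline{\mathcal{M}}_g}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\dJ}{\mathrm{dJ}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Divisorial strata of $k$-differentials and their slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $k\ge1$ we determine the class in $\Mgb$ of each divisorial stratum of primitive $k$-differentials, with or without poles, and of its even and odd spin parts. We prove the slope bounds conjectured by Mullane for holomorphic abelian differentials. For $g\geq4$ we show that all of these divisors, except the theta-null divisor, lie in the interior of the Moriwaki cone.
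\end{abstract}
\maketitle

\section{Introduction}

Let $k\geq1$ and let $\mu=(m_1,\dots,m_n)$ consist of non-zero integers with sum $k(2g-2)$. The stratum $\PPP^k(\mu)\subset\MM_{g,n}$ parameterises the complex pointed curves on which $\sum m_jp_j$ is the divisor of a \emph{primitive} $k$-differential, that is, one that is not a power of a differential of lower order. If $k$ is odd and every $m_j$ is even, we say that $\mu$ is of \emph{spin type}. The stratum then splits into an even part ($\epsilon=+$) and an odd part ($\epsilon=-$), according to the parity of the theta characteristic $\sum\frac{m_j}2p_j-\frac{k-1}2K$. For other signatures the superscript $\epsilon$ is to be ignored.

A stratum has dimension $3g-4$ in two situations. In the first, $k=1$ and the signature $\kappa=(k_1,\dots,k_{g-2})$ is positive. In the second, the signature $\mu$ has length $g-1$ and has a negative entry if $k=1$. We reserve the letters $\kappa$ and $\mu$ for these two cases. Pushing the closures forward to $\Mgb$ gives divisors $D_\kappa$ and $D^k_\mu$, with spin parts $D^\pm_\kappa$ and $D^{k,\pm}_\mu$.

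Mullane \cite{M} computed the class of $D_\kappa$, extending work of Diaz \cite{Diaz}, Cukierman \cite{Cuk}, Teixidor i Bigas \cite{T} and Farkas and Verra \cite{FV}. On the evidence of low genus he conjectured that the slope of $D_\kappa$ lies between that of the theta-null divisor $D^+_{(4,2^{g-3})}$ and that of $D_{(g+1,1^{g-3})}$. He also asked where the $D_\kappa$ sit in the effective cone and which birational models they define \cite[\S5]{M}. His later papers \cite{M2,M3} treat divisors from strata on $\overline{\MM}_{g,n}$. The classes of closures of strata in $\overline{\MM}_{g,n}$ can now be found recursively \cite{Sau,FP,Sch,HS,BHPSS}, and spin refinements are studied in \cite{CSS}. We know of no closed formula in the literature for $D^{k,\epsilon}_\mu$, and of no proof of the conjecture. We provide both.

For a set $J$ of indices put
\[
\|J\|=\sum_{j\in J}\frac{m_j}k,\qquad
\ell_J=\max\{0,\,2|J|+1-\|J\|\},\qquad
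P_J(u)=\prod_{j\in J}\Bigl(\frac{m_j}k-1+u\Bigr),
\]
and $\dJ[J]=(|J|+1)!\,P_J(1)\int_0^1P_J(u)\,du$. Put $V=V_\mu=\sum(m_j-2k)^2$. We use the same notation for $\kappa$, with $k=1$. Let $N=(g-1)!\prod m_j^2$ and $q=\gcd(k,m_1,\dots,m_{g-1})$, and set
\[
\rho^\epsilon_h=\frac{1+\epsilon2^{-h}}2\prod_{p\mid q\text{ prime}}(1-p^{-2h}),\qquad
\WW=\frac{(3g-1)\lambda-\frac{2g-1}6\delta_0-\sum_{i=1}^{[g/2]}i(g-i)\delta_i}{2(g-1)(g-2)}.
\]
The first factor of $\rho^\epsilon_h$ is omitted unless $\mu$ is of spin type. We call $\mu$ \emph{divisible} if $m_j=kd_j$ with $d_j\in\ZZ_{>0}$ for all $j$. This forces $k\ge2$.

\begin{thm}\label{thm:class}
For $g\geq3$ and $k\geq1$,
\[
D^{k,\epsilon}_\mu=\rho^\epsilon_gN\Bigl(2k^2\Bigl(\lambda-\frac{\delta_0}{12}\Bigr)+V\WW\Bigr)
-\Bigl(\frac{E_1}{12}+\Xi\Bigr)\delta_0-\sum_{i=1}^{[g/2]}(E_i+E_{g-i})\delta_i-D',
\]
where the last terms are defined as follows.
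\begin{enumerate}
\item $E_i=\rho^{-\epsilon}_{g-i}\,(g-i)!\sum_J\ell_J\,\dJ[J]\prod_{j\notin J}m_j^2$. The sum is over the sets $J$ of size $i-1$ with $m_j\in k\ZZ_{>0}$ for all $j\in J$.
\item $\Xi=\frac{\varphi(k)}6\sum_j(d_j^3-d_j)\,\dJ[\{j\}^c]$ if $\mu$ is divisible, where $\varphi$ is Euler's function. We put $\Xi=0$ if $\mu$ is not divisible, and also for an even spin part.
\item $D'=\sum\bigl(\frac{m_j+m_l}k+1\bigr)D^\epsilon_\kappa$ if $q=1$, and $D'=0$ otherwise. The sum is over the pairs $\{j,l\}$ for which replacing $m_j,m_l$ by $m_j+m_l$ turns $\mu$ into $k\kappa$, with $\kappa$ a positive integral signature.
\end{enumerate}
\end{thm}

The empty strata with one simple pole are included, and they determine the $D_\kappa$. This gives Mullane's class in a new form, in which every boundary coefficient is a sum of non-negative terms. We write a divisor class as $D=a\lambda-\sum b_i\delta_i$. We define $\alpha(D)$ and $\beta(D)$ by requiring that $D$ and
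\[
\alpha(D)\bigl(2\lambda-\tfrac14\delta_0\bigr)+\beta(D)\WW
\]
have the same coefficients of $\lambda$ and $\delta_0$.

\begin{thm}\label{thm:hol}
Let $g\ge3$, $P(u)=\prod_j(k_j-1+u)$ and $\av f=\int_0^1fP\,du$. Then
\begin{gather*}
\alpha(D_\kappa)=(g-1)!\,P(1)\av{u^2},\qquad
\beta(D_\kappa)=(g-1)!\,P(1)\av{V+2gu-(2g-4)u^2},\\
b_i(D_\kappa)=P(1)\Bigl(\frac{(g-3)!}2\,i(g-i)\av{V+4u}+i!\,(g-i)!\sum_{|J|=i-1}(\Phi_J+\Phi_{J^c})\Bigr)
\end{gather*}
for $1\le i\le[g/2]$, where $\Phi_J=\ell_J\iint_{0\le u\le w\le1}P_J(u)P_{J^c}(w)\,du\,dw$.
\end{thm}

Put $s(D)=a/\min_ib_i$ and $s_0(D)=a/b_0$. The class $2\lambda-\frac14\delta_0$ has $s_0=8$, and $\WW$ has $s_0=9+\frac3{2g-1}$. Since $\alpha(D_\kappa)$ and $\beta(D_\kappa)$ are positive, this accounts for the range observed in \cite{M}. The next theorem contains the conjecture in every genus.

\begin{thm}\label{thm:slope}
Let $g\geq4$.
\begin{enumerate}
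\item $s=s_0$ for every $D_\kappa$ and for $D^\pm_{(4,2^{g-3})}$.
\item $s(D_\kappa)$ is strictly increasing in the dominance order on partitions, and
\[
s(D^+_{(4,2^{g-3})})<8+\frac4g<s(D_{(3,3,2^{g-4})})\le s(D_\kappa)\le s(D_{(g+1,1^{g-3})})=9+\frac6{g(g+1)}.
\]
\item $s(D_\kappa)=9-\frac{3g}{3g+2V}+O(g^{-1/2})$ uniformly in $\kappa$. The limits of these slopes as $g\to\infty$ are exactly the points of $[8,9]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:cone}
Let $g\geq4$, and exclude the case where $k=1$ and the only pole of $\mu$ is simple.
\begin{enumerate}
\item If $k=1$ then $8+\frac4g<s_0(D^{k,\epsilon}_\mu)<9+\frac3{2g-1}$. If $k\geq2$ then $9<s_0(D^{k,\epsilon}_\mu)\le12$.
\item Each of $D_\kappa$, $D^-_{(4,2^{g-3})}$ and $D^{k,\epsilon}_\mu$ satisfies the strict Moriwaki inequalities
\begin{equation}\label{eq:mor}
a>0,\qquad ga>(8g+4)b_0,\qquad i(g-i)a>(2g+1)b_i\quad(i\geq1).
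\end{equation}
It is therefore big, and its sufficiently divisible multiples embed the coarse moduli space of smooth curves. The theta-null divisor does not satisfy \eqref{eq:mor}.
\end{enumerate}
\end{thm}

For $g\geq5$ the divisors $D^\epsilon_\kappa$ and $D^{k,\epsilon}_\mu$ have irreducible support, with one kind of exception (\S\ref{sec:comp}). When $k=1$, all zeros are even and the poles are two simple ones, there are two components, and we treat only their sum.

Our method is to push forward an Abel--Jacobi locus over curves of compact type and then remove its unwanted components. One local equation, proved by the residue theorem, gives the multiplicities of those components. It also gives the intersection with a pencil of elliptic tails, which is not always zero for $k\ge2$. The results on slopes then reduce to inequalities between moments of $P$.

\section{Preliminaries}

\subsection{Divisor theory on $\Mgb$}\label{sec:div}
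We work on the moduli stack with rational coefficients. For $g\ge3$ the classes $\lambda,\delta_0,\dots,\delta_{[g/2]}$ are a basis of $\Pic(\Mgb)\otimes\QQ$. Restriction to the locus $\MM_g^\ct$ of curves of compact type kills exactly the multiples of $\delta_0$.

On the hyperelliptic locus in $\MM_g^\ct$ we have
\begin{equation}\label{eq:CH}
\textstyle\sum_{i\geq1} i(g-i)\delta_i=(2g+1)\lambda\neq0,
\end{equation}
by the Cornalba--Harris relation and the independence of the boundary divisors of the space of stable hyperelliptic curves \cite{Cor2}.

Building on Moriwaki \cite{Mor}, Cacciola, Lopez and Viviani \cite{CLV} proved that a class satisfies \eqref{eq:mor} if and only if its augmented base locus lies in the boundary of $\Mgb$. So in Theorem~\ref{thm:cone}(2) only the inequalities need proof.

\subsection{Strata of $k$-differentials}
We call a $k$-differential a \emph{holomorphic power} if it is the $k$-th power of a holomorphic abelian differential. At a pole of order divisible by $k$, its \emph{residue} means the residue of a local $k$-th root. In the next lemma marked points of order zero are allowed.

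\begin{lem}\label{lem:dim}
\begin{enumerate}
\item[(a)] The scheme $\{\sum n_jp_j\sim kK\}\subset\MM_{h,n}$ is smooth. Its codimension is $h-1$ at holomorphic powers and $h$ elsewhere.
\item[(b)] On a general pointed curve $(X,x)$ of genus $h\geq1$, a holomorphic power has at least $h-1$ distinct zeros other than $x$. Any other $k$-differential has at least $h$ distinct zeros and poles other than $x$. In either case, those of a given signature that attain the bound form a finite reduced scheme.
\item[(c)] The vanishing of the residues at $e\ge1$ given poles has codimension $e$ in a stratum. The only exception is at $k$-th powers of abelian differentials with no further pole, where the codimension is $e-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \cite[Proposition 1.2]{Sch}. Part (b) follows by comparing dimensions with $\MM_{h,1}$ and using generic smoothness.

For (c), pass to the primitive root of the differential. By \cite[Corollary 2.3]{BCGGM}, the periods on an eigenspace of the relative homology of its canonical cover, punctured at the poles, are local coordinates. The cover is connected, so the only relation among loops around the punctures is that their sum is zero. This relation is invariant under the deck group and involves every puncture. The residues are therefore independent linear functions of the coordinates, except in the case stated.
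\end{proof}

When differentials $\xi_t$ degenerate to a stable pointed curve, rescaling gives a limit $\xi_X$ on each component $X$. The orders on the two branches of a node add up to $-2k$. At a separating node $x$ of $X$,
\begin{equation}\label{eq:order}
\operatorname{ord}_x\xi_X=\textstyle\sum m_j-2kh,
\end{equation}
where $h$ is the genus of the subcurve beyond $x$ and the sum is over its marked points.

We use the simplest case of the residue condition of \cite{BCGGM}:
\begin{enumerate}
\item[(R)] If a node cuts off an irreducible curve $X$ on which $\xi_X$ is the $k$-th power of a regular section of $\omega_X$, then the limit on the other branch has residue zero.
\end{enumerate}
Indeed, a root of $\xi_t$ is holomorphic on one side of the vanishing cycle, so its period there is zero.

\subsection{de Jonqui\`eres' formula and the Picard variety method}\label{sec:count}
We take two counts from \cite[\S\S2.5--2.6]{M}; see also \cite{ACGH}.

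Let $(X,x)$ be general of genus $|J|+1$. Suppose that $m_j\in k\ZZ_{>0}$ for $j\in J$ and that $\ell_J>0$. Then
\[
\textstyle\sum_{j\in J}\frac{m_j}kp_j+(\ell_J-1)x\sim K_X
\]
has $\dJ[J]$ solutions. This is de Jonqui\`eres' formula for $|K_X-(\ell_J-1)x|$, with the alternating sum written as an integral. By Lemma~\ref{lem:dim}(b) the solutions are reduced and consist of distinct points other than $x$.

Secondly, if $Y$ has genus $h$, the map $Y^h\to\Pic^{\sum n_j}(Y)$ given by $\sum n_jp_j$ has degree $h!\prod n_j^2$.

\subsection{Degeneration of roots and spin structures}
Over $\MM^\ct_g$, line bundles of total degree $d$, modulo twists by components of fibres, form a torsor $\JJ^d$ under the abelian scheme $\JJ=\JJ^0$. Let
\[
\sigma=\textstyle\sum m_jp_j-kK\colon\MM^\ct_{g,g-1}\to\JJ,
\]
and let $\pi$ be the map that forgets the points.

Put $r=2q$ if $\mu$ is of spin type, and $r=q$ otherwise. The $r$-th roots $L$ of $kK$ form a finite \'etale cover $\mathcal R\subset\JJ^{k(2g-2)/r}$ of degree $r^{2g}$. To $L$ we attach the $q$-torsion point $\tau=\frac rqL-\frac kqK$. In the spin case we also attach the theta characteristic $\eta=qL-\frac{k-1}2K$. As $q$ is then odd, $L\mapsto(\tau,\eta)$ is a bijection onto all such pairs. The parity of $\eta$ is locally constant, and on a reducible curve it is the sum of the parities on the components \cite{Cor1}.

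Let $T\subset\mathcal R$ be the open and closed part where $\tau$ has exact order $q$ and $\eta$ has parity $\epsilon$. Its degree is $\rho^\epsilon_gr^{2g}$. Let $Z$ be the preimage of $T$ under $\sum\frac{m_j}rp_j$. Then $Z$ is open and closed in $\sigma^{-1}(0)$, and it meets $\MM_{g,g-1}$ in $\PPP^k(\mu)^\epsilon$. If $\mu$ is divisible then $q=k\geq2$, so:
\begin{enumerate}
\item[($*$)] if $\mu$ is divisible, then $\tau\neq0$ at every point of $Z$.
\end{enumerate}

Torsion sections of an abelian scheme have the same rational Chow class as the zero section \cite{DM}. Applying this after a finite \'etale base change gives $[T]=\rho^\epsilon_g[\mathcal R]$. Hence, wherever $Z$ has codimension $g$,
\begin{equation}\label{eq:Z}
[Z]=\rho_g^\epsilon\,\sigma^*[0].
\end{equation}

\subsection{The local equation at a node}
The multiplicity $\ell$ below was predicted in \cite{FP,Sch} and established for non-divisible signatures in \cite{HS}. We also need divisible signatures, and points where the residue vanishes, so we give a direct proof.

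\begin{lem}\label{lem:local}
Consider a point of $\sigma^{-1}(0)$ with two components $X$ and $Y$, glued at $x\sim y$. Suppose that $\xi_X$ is a holomorphic power, of order $k(\ell-1)$ at $x$. Let $t$ be the smoothing parameter of the node. Near this point, $\sigma^{-1}(0)$ is a hypersurface $\{t^\ell R=0\}$ in a smooth germ $U'$ transverse to $\{t=0\}$. Up to a unit, $R|_{t=0}$ is the residue of $\xi_Y$ at $y$.
\end{lem}

\begin{proof}
On the deformation space, $\log\sigma$ is a section of the bundle with fibres $H^1(C,\OO)$. By Lemma~\ref{lem:dim}(a), its differential along $\{t=0\}$ has image $H\oplus H^1(Y,\OO)$, for a hyperplane $H\subset H^1(X,\OO)$. Choose a general point $o\in X$ and extend it to a section with relative coordinate $v$. The \v Cech class $e$ of $1/v$ does not lie in $H$. So $U'=\{\log\sigma\in\CC e\}$ is smooth and transverse to $\{t=0\}$. On $U'$ we have $\log\sigma=Fe$ for a function $F$, and $\sigma^{-1}(0)=\{F=0\}$.

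The equation $\sigma=\exp(Fe)$ says that the curves over $U'$ carry a family of $k$-differentials $\xi$ with divisor $\sum m_jp_j$ away from $o$. Near $o$, the differential $\xi$ is $\exp(\pm F/v)$ times a non-vanishing holomorphic one. Near the node $zz'=t$, with $z$ a coordinate on $X$, it is a unit times $(z^\ell\,dz/z)^k$.

Since $\xi_X$ has a $k$-th root, $\xi$ has a root $\phi$ on a neighbourhood of $X$. The only singularity of $\phi$ on the $X$ side of the vanishing cycle is at $o$. There $\phi=\exp(\pm F/(kv))\,c(v)\,dv$ with $c(0)\neq0$, so the residue is a unit times $F$.

Substituting $z=t/z'$ shows that $t^{-\ell}\phi$ extends holomorphically to $t=0$ on a fixed circle $|z'|=\text{const}$, where it becomes a root of $\xi_Y$. The period of $\phi$ on this circle is thus $2\pi i\,t^\ell R$, with $R$ as in the statement. By the residue theorem, $F$ is a unit times $t^\ell R$.
\end{proof}

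\section{Test curves}

\subsection{Test curves $C_i$ and the Abel--Jacobi class}
We first show that on $\MM^\ct_g$
\begin{equation}\label{eq:G}
G:=\pi_*\sigma^*[0]=N(2k^2\lambda+V\WW).
\end{equation}
This is a geometric counterpart of the height formulas of de Jong \cite{dJ} and Wilms \cite{W} for the cycles $m_1C+\dots+m_nC$ in a Jacobian.

Let $\theta$ be the symmetric theta class on $\JJ$, trivial along the zero section. Then $[0]=\theta^g/g!$ \cite{DM,Hain}. The formula $w(p)=(2g-2)p-K$ defines a morphism from the universal curve to $\JJ$, and $(2g-2)\sigma=\sum m_jw(p_j)$. Since $\theta$ pulls back quadratically, $G$ is the pushforward of $(\sum m_jm_l\gamma_{jl})^g/g!$ from the $(g-1)$-fold fibre power of the universal curve. Here the divisor class $\gamma_{jl}$ depends only on $p_j$ and $p_l$. For $j\neq l$ it has degree zero on the fibres of the map forgetting $p_j$.

So $G$ is a symmetric homogeneous polynomial of degree $2g$ in the $m_j$, with no term of degree $0$ or $1$ in any $m_j$. Regarding $k$ as $\sum m_j/(2g-2)$, we get $G=N(k^2G_1+VG_2)$ for classes $G_1,G_2$ that depend only on $g$.

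The test curve $C_i$ attaches a fixed pointed curve $X$ of genus $i\le g/2$ at a moving point $y$ of a fixed curve $Y$ of genus $h=g-i$. It has degree $2-2h$ on $\delta_i$ and degree zero on the other generators. Over $C_i$, the fibre power has components $Y\times X^I\times Y^{I^c}$, and $C_i\cdot G$ is the sum of the degrees of their maps to $J(X)\times J(Y)$. Only $|I|=i$ contributes, and $y$ has weight $\sum_{j\in I}(m_j-2k)$. As $\sum_j(m_j-2k)=0$, we find from \S\ref{sec:count} that
\[
C_i\cdot G=i!\,h!\prod m_j^2\sum_{|I|=i}\Bigl(\sum_{j\in I}(m_j-2k)\Bigr)^2=i!\,h!\binom{g-3}{i-1}V\prod m_j^2 .
\]
This gives the coefficients of the $\delta_i$ in \eqref{eq:G}.

To find $G_1$, take $k=1$ and all $m_j=2$, so that $V=0$. After a finite base change of $\MM_g$ there is a theta characteristic $\eta$, and $\sigma=2(\sum p_j-\eta)$. The map $\sum p_j$ has degree $(g-1)!$ onto the theta divisor in $\JJ^{g-1}$. That divisor pulls back along $\eta$ to $-c_1(R\pi_*\eta)=\lambda/2$. Hence $G=2^{2g}(g-1)!\,\lambda/2$, and $G_1=2\lambda$.

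Finally let $z$ be the coefficient of $\lambda$ in $G_2$. By \eqref{eq:CH}, the restriction of $G$ to the hyperelliptic locus is
\[
N\Bigl(2k^2+\Bigl(z-\frac{2g+1}{2(g-1)(g-2)}\Bigr)V\Bigr)\lambda .
\]
The hyperelliptic involution changes the sign of $w$, so this polynomial is even in $m_1$. Since $V=\sum m_j^2-4(g-1)k^2$, the coefficient of $V$ must be $\frac1{2(g-1)}$. So $z=\frac{3g-1}{2(g-1)(g-2)}$, which proves \eqref{eq:G}.

\subsection{The components of $Z$}
We list the components of $Z$ whose image in $\MM_g^\ct$ has codimension at most one.

\emph{Over smooth curves.} Contract all rational components. By Lemma~\ref{lem:dim}(a), the resulting differential either has $g-1$ distinct zeros and poles, or is a holomorphic power with $g-2$ distinct zeros. The first case gives $\PPP^k(\mu)^\epsilon$.

In the second case exactly two points $p_j,p_l$ lie on a rational tail, and $\tau=0$, so $q=1$. These components correspond to the terms of $D'$. Put $\ell=(m_j+m_l)/k+1$. The root $z^{m_j/k}(z-1)^{m_l/k}dz$ on the tail has residue $\pm\binom{m_l/k}{\ell}$ at infinity. This vanishes only if $m_j$ and $m_l$ are positive multiples of $k$. Then $\mu$ would be divisible, contradicting $q=1$. By Lemma~\ref{lem:local} the multiplicity is $\ell$, so these components push forward to $D'$.

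\emph{Over a general point $X\cup Y$ of $\Delta_i$.} By Lemma~\ref{lem:dim}(b), at least one of $\xi_X,\xi_Y$ is a holomorphic power, since there are only $g-1$ marked points. Suppose that both are. Then \eqref{eq:order} forces a marked point onto a bridge between $X$ and $Y$. The other $g-2$ are distinct points of $X$ and $Y$. So $\mu$ is divisible and $\tau=0$, contradicting ($*$).

Thus exactly one is a holomorphic power. Say it is $\xi_X$, where $X$ has genus $i$ and $Y$ has genus $h=g-i$, and now $1\le i\le g-1$. By Lemma~\ref{lem:dim}(b) there are no rational components, and a set $J$ of exactly $i-1$ points lies on $X$. We need $m_j\in k\ZZ_{>0}$ for $j\in J$ and $\ell_J>0$, and there are then $\dJ[J]$ choices on $X$.

The component of $\tau$ on $X$ is zero. In the spin case the theta characteristic on $X$ is effective, hence odd, as $X$ is general. So the root on $Y$ may take $\rho_h^{-\epsilon}r^{2h}$ values. Each value is attained $h!\prod_{j\notin J}(m_j/r)^2$ times.

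By Lemma~\ref{lem:dim}(c) and ($*$), the residue of $\xi_Y$ at the node is non-zero. Each of these points therefore has multiplicity $\ell_J$, and their total contribution is $E_i$.

All the components listed have codimension $g$. So \eqref{eq:Z} and \eqref{eq:G} give, on $\MM_g^\ct$,
\begin{equation}\label{eq:ct}
D^{k,\epsilon}_\mu+D'+\sum_{i=1}^{[g/2]}(E_i+E_{g-i})\delta_i=\rho^\epsilon_gN(2k^2\lambda+V\WW).
\end{equation}

\subsection{Test curve $A$}
Let $(Y,y)$ be general of genus $g-1$. The curve $A$ is obtained by gluing $y$ to a base point $x$ of a general pencil of plane cubics $E$. For any class, $A\cdot D=a-12b_0+b_1$. The curve $A$ is disjoint from every $D_\kappa$ \cite[\S3.1]{M}. We claim that
\begin{equation}\label{eq:A}
A\cdot D^{k,\epsilon}_\mu=E_{g-1}-12\,\Xi .
\end{equation}

Consider a limit of the stratum over a point of $A$. Suppose first that $\xi_Y$ is not a holomorphic power. Then all marked points lie on $Y$, and $\xi_E$ is the $k$-th power of a generator of $\omega_E$. By (R), $\xi_Y$ has residue zero at $y$. By Lemma~\ref{lem:dim}(c) it is the $k$-th power of an abelian differential whose only pole is $y$. The nearby $\xi_t$ are then holomorphic powers, which is impossible.

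So $\xi_Y$ is a holomorphic power. By \eqref{eq:order} and Lemma~\ref{lem:dim}(b), exactly one point $p_j$ lies beyond $y$, the signature is divisible, and $d=d_j\geq2$. If $\mu$ is not divisible, both sides of \eqref{eq:A} are therefore zero. From now on let $\mu$ be divisible.

\emph{Nodal cubics do not contribute.} The local roots $\phi_t$ of $\xi_t$ are holomorphic. Their monodromy is non-trivial, but it is trivial on the $Y$ side. So $p_j$ is not on a bridge between $E$ and $Y$. Identify the normalisation of $E$ with $\mathbb P^1$, with the node at $0,\infty$ and with $x=1$. By (R), $\xi_E$ has residue zero at $1$.

If $p_j=b\in\CC^*$, a root of $\xi_E$ is $\bigl(\frac{z-b}{z-1}\bigr)^d\frac{dz}z$, with residue $1-b^d$ at $1$. So $b^d=1$, and the root is a meromorphic section of $\omega_E$ that generates it at the node. The monodromy is then trivial, a contradiction.

Otherwise $p_j$ lies on a bridge inserted at the node of $E$. For some $c\in\frac1k\ZZ$, the roots on $E$ and on the bridge are
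\[
z^c(z-1)^{-d}\,\frac{dz}z\qquad\text{and}\qquad z^{-c}(z-1)^d\,\frac{dz}z .
\]
The first has residue $\binom{c-1}{d-1}$ at $1$, so $c\in\{1,\dots,d-1\}$. Then $\phi_t$ is single valued on the complement of a non-separating vanishing cycle $\gamma$. Its values on the two sides of $\gamma$ differ by a factor other than $1$, so Stokes' theorem gives $\int_\gamma\phi_t=0$. But the root on the bridge has residue $\pm\binom dc\neq0$ at $0$. This is again a contradiction.

\emph{Smooth cubics.} Take $x$ as the origin. By ($*$), $p=p_j$ lies on $E$. The point $dp$ has exact order $k$, and in the spin case $kp=0$ exactly when $\epsilon=+$. There are $n_j=\rho_1^{-\epsilon}m_j^2$ such points $p$, and $\dJ[\{j\}^c]$ choices on $Y$.

Apply Lemma~\ref{lem:local} with $Y$ as the holomorphic side. The germ $U'$ is \'etale over $\Mgb$, because $(Y,y)$ is general and $p$ is a torsion point. Normalise the root of $\xi_E$ as $(v^{-d}+\cdots)dv$, with $v$ a flat coordinate at $x$, and let $R_p$ be its residue. By Lemma~\ref{lem:dim}(c), $R_p$ does not vanish identically, so the closure of the stratum is $\{R=0\}$. We must therefore count the zeros of $\prod_pR_p$ on the smooth members of the pencil. This product is a section of $\lambda^{\otimes(d-1)n_j}$, and $A\cdot\lambda=1$. It remains to find its order at each of the $12$ nodal members.

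There we write $E=\CC^*/s^\ZZ$ and $p=\zeta s^{1-c/d}$, with $0<c\le d$ and $\zeta$ a root of unity. Put $\vartheta(z)=\prod_{n\geq0}(1-s^nz)\prod_{n\geq1}(1-s^n/z)$. Up to a unit, the root is
\[
\phi=z^c\Bigl(\frac{\vartheta(p/z)}{\vartheta(z)}\Bigr)^d\frac{dz}z,
\]
and $z\mapsto sz$ multiplies it by $\zeta^d$. As $s\to0$, its residue at $1$ tends to $\pm(1-\zeta^d)\neq0$ if $c=d$. It tends to $\pm\binom{c-1}{d-1}\neq0$ if $c\notin\ZZ$.

Let $c\in\{1,\dots,d-1\}$. Then $\zeta^d$ is a primitive $k$-th root of unity, so there are $d\varphi(k)$ choices of $p$. In the spin case $d=2$ and $kp\neq0$, so all of them belong to the odd part. The residue theorem on a fundamental annulus gives
\[
\operatorname{Res}_1\phi=\frac{\zeta^{-d}-1}{2\pi i}\int_{|z|=|p|}\phi\;\sim\;(\zeta^{-d}-1)\binom dc(-p)^c ,
\]
which has order $c(d-c)/d$ in $s$. The order of $\prod_pR_p$ is thus $0$ for an even spin part. In all other cases it is $\varphi(k)\sum_cc(d-c)=\varphi(k)(d^3-d)/6$. Since $E_{g-1}=\sum_j(d_j-1)n_j\,\dJ[\{j\}^c]$, summing over $j$ proves \eqref{eq:A}.

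\subsection{The class of $D^{k,\epsilon}_\mu$}
By \eqref{eq:ct}, the two sides of the formula in Theorem~\ref{thm:class} differ by a multiple of $\delta_0$. The curve $A$ has degree zero on $\lambda-\delta_0/12$, on $\WW$ and on $D'$. By \eqref{eq:A} it has the same degree on both sides. This proves Theorem~\ref{thm:class}. \qed

For example, in genus $3$ we obtain $D^2_{(7,1)}=2412\lambda-241\delta_0-480\delta_1$.

\subsection{The class of $D_\kappa$}
Let $\nu=(\nu_1,\dots,\nu_{g-2})$ be positive with sum $2g-1$, and let $e_j$ be the unit vectors. The stratum $\PPP^1(\nu,-1)$ is empty by the residue theorem. For a function $F$ of signatures put $\LL F=\sum_j(\nu_j-1)F(\nu-e_j)$. Take $F(\kappa)=D_\kappa/\prod k_j$. Then Theorem~\ref{thm:class}, divided by $\prod\nu_j$, reads
\begin{equation}\label{eq:rec}
\LL F=(g-1)!\,P(1)\bigl(2\lambda-\tfrac14\delta_0+(V_\nu+9)\WW\bigr)-\sum_{i=1}^{[g/2]}i!\,(g-i)!\sum_{|J|=i-1}(\Psi_J+\Psi_{J^c})\delta_i .
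\end{equation}
Here $V_\nu=\sum(\nu_j-2)^2$ and $\Psi_J=\ell_JP_{J^c}(1)\int_0^1P_J$. Complements are taken in $\{1,\dots,g-2\}$. On the right-hand sides in this subsection, $P$, $P_J$, $\ell_J$ and $\av{\cdot}$ refer to $\nu$.

These relations determine $F$ by descending induction on the largest entry $k_1$ of $\kappa$: take $\nu=\kappa+e_1$. So it suffices to check that the formulas of Theorem~\ref{thm:hol} satisfy them.

Put $c_J=\sum_{j\in J}(\nu_j-2)$, so that $c_J+c_{J^c}=3$. For $j\in J$,
\begin{equation}\label{eq:shift}
(\nu_j-1)\,P_J\big|_{\nu-e_j}=\Bigl(\nu_j-2+\frac u{\nu_j-1+u}\Bigr)P_J .
\end{equation}
The sum of these over $j\in J$ is $c_JP_J+uP_J'$. In particular $\LL P=3P+uP'$. Using $V_{\nu-e_j}=V_\nu+1-2(\nu_j-2)$, we get in the same way
\[
\LL(VP)=(V_\nu+3)(uP)'+2(u^2P)'-2guP .
\]
Integration gives
\[
\LL\av{u^2}=P(1),\qquad\LL\av u=P(1)+\av u,\qquad\LL\av V=(V_\nu+5)P(1)-2g\av u .
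\]
Hence $\LL\av{V+2gu-(2g-4)u^2}=(V_\nu+9)P(1)$, which verifies $\alpha$ and $\beta$. We also get
\begin{equation}\label{eq:first}
\LL\av{V+4u}=(V_\nu+9)P(1)-2(g-2)\av u .
\end{equation}

Let $I=\iint_{u\le w}P_J(u)P_{J^c}(w)$ and $x_+=\max\{x,0\}$. Separating the terms $j\in J$ from the terms $j\notin J$ and integrating by parts, we find
\[
\LL\Phi_J=(2-c_J)_+\bigl((c_J-1)I+\av u\bigr)+(1-c_J)_+\Bigl((2-c_J)I+P_{J^c}(1)\int_0^1P_J-\av u\Bigr).
\]
This equals $\Psi_J+\av u$ if $c_J\le1$, and it equals $0=\Psi_J$ otherwise. Exactly one of $c_J,c_{J^c}$ is at most $1$. So
\[
\LL(\Phi_J+\Phi_{J^c})=\Psi_J+\Psi_{J^c}+\av u .
\]
Since $i!\,(g-i)!\binom{g-2}{i-1}=i(g-i)(g-2)!$, the terms in $\av u$ cancel against those from \eqref{eq:first}. What remains is the coefficient of $-\delta_i$ in \eqref{eq:rec}. This proves Theorem~\ref{thm:hol}. \qed

\section{Components}\label{sec:comp}

Hyperelliptic components do not map onto divisors when $g\geq4$. By Kontsevich and Zorich \cite{KZ}, the support of $D_\kappa$ is then irreducible unless $\kappa=(4,2^{g-3})$. We abbreviate the two components in that case to $D^\pm$. Their classes are known \cite{T,FV}, \cite[\S4.3]{M}. With $c=2^{g-1}(g-3)!$ they are
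\begin{equation}\label{eq:spin}
\begin{array}{c|c|c|c}
&a/c&b_0/c&b_i/c\quad(i\geq1)\\\hline
D^+&(g-1)(2^g+1)&(g-1)2^{g-3}&(g-1)(2^i-1)(2^{g-i}-1)\\
D^-&(g+8)(2^g-1)&(g+6)2^{g-3}-1&g(2^g-1)-(g-2i)(2^{g-i}-2^i)
\end{array}
\end{equation}
As a check, Theorem~\ref{thm:hol} gives $D_{(4)}=380\lambda-40\delta_0-100\delta_1$ and $D_{(4,2)}=1848\lambda-200\delta_0-552\delta_1-696\delta_2$. Both agree with $D^++D^-$.

Apisa and Aygun \cite[Theorem 1.1]{AA} classify the components for all $k$. For $g\geq5$, a non-empty $\PPP^k(\mu)$ has two non-hyperelliptic components if $\mu$ is of spin type. It also has two if $k=1$ and $\mu$ consists of positive even entries together with $-1,-1$. Otherwise it has one. In the spin case both $D^{k,\pm}_\mu$ are non-zero by Theorem~\ref{thm:cone}, so each has irreducible support. Our proofs do not use this classification.

\section{The slope of the divisors $D_\kappa$}

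From now on $g\geq4$. Put $v(\kappa)=\beta(D_\kappa)/\alpha(D_\kappa)$. By Theorem~\ref{thm:hol},
\begin{equation}\label{eq:v}
v=\frac{\av{V+2gu}}{\av{u^2}}-(2g-4),\qquad
s_0(D_\kappa)=\frac{24(g-1)(g-2)+6(3g-1)v}{3(g-1)(g-2)+(2g-1)v}.
\end{equation}
The second expression increases with $v\ge0$. It equals $8+4/g$ at $v=6$.

\subsection{Monotonicity}

\begin{lem}\label{lem:mono}
If $k_1\geq k_2\geq2$ and $\tilde\kappa=\kappa+e_1-e_2$, then $v(\tilde\kappa)>v(\kappa)$.
\end{lem}

\begin{proof}
Let $P_0=\prod_{j\geq3}(k_j-1+u)$ and $I_r=\int_0^1u^rP_0\,du$. Put $Q=\av{V+2gu}/\av{u^2}$ and $\chi=V+2gu-Qu^2$, so that $\int\chi P=0$. With $d=k_1-k_2+1$, the data of $\tilde\kappa$ are $\tilde P=P-dP_0$ and $\tilde V=V+2d$. We must show that
\[
\int(\chi+2d)\tilde P=d\Bigl(2\int\tilde P-\int\chi P_0\Bigr)
\]
is positive. We have $\tilde P\geq u(2+u)P_0$. Since $P_0$ has non-negative coefficients, $I_2\geq\frac23I_1$ and $I_3\geq\frac34I_2$. So $2\int\tilde P\geq\frac{16}3I_1$, and it suffices to prove $\int\chi P_0<\frac{16}3I_1$.

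The number $Q$ is the mean of the decreasing function $(V+2gu)/u^2$ for the density $u^2P$. The ratio of this density to $u^3P_0$ is $(k_1-1+u)(k_2-1+u)/u$, which decreases on $(0,1]$. Chebyshev's inequality gives $Q\geq(VI_1+2gI_2)/I_3$. Hence
\begin{equation}\label{eq:chi}
\int\chi P_0\le V\,\frac{I_0I_3-I_1I_2}{I_3}+2g\,\varepsilon I_1,\qquad\text{where }\varepsilon=1-\frac{I_2^2}{I_1I_3}.
\end{equation}

Let $n$ be the number of entries of $\kappa$ equal to $1$. Since $\sum(k_j-2)=2$, we have $V\le(n+2)^2+n=(n+1)(n+4)$. Every monomial $u^e$ of $P_0$ has $e\geq n$, and $\frac{r+1+n}{r+1+e}$ is then concave in $r\geq0$. So $(r+1+n)I_r$ is concave in $r$, and therefore log-concave. This yields
\[
I_0I_3-I_1I_2\le\frac{2I_1I_2}{(n+1)(n+4)},\qquad\varepsilon\le\frac1{(n+3)^2}\le\frac19 .
\]
The first term of \eqref{eq:chi} is thus at most $2I_1I_2/I_3\le\frac83I_1$. It remains to prove $\varepsilon<\frac4{3g}$. For $g\le11$ this follows from $\varepsilon\le\frac19$.

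Let $g\geq12$, and let $\mathbb E$ denote the mean for the density $uP_0$. As $\sum_{j\geq3}k_j\le2g-6$, the logarithmic derivative of $uP_0$ on $(0,1]$ is at least
\[
\Lambda=1+\sum_{j\geq3}\frac1{k_j}\geq1+\frac{(g-4)^2}{2g-6}>\frac{g-3}2 .
\]
So $1-u$ is stochastically dominated by an exponential variable of rate $\Lambda$. Therefore
\[
\varepsilon=\min_c\mathbb E(1-cu)^2\le\mathbb E(1-u)^2\le\frac2{\Lambda^2}<\frac8{(g-3)^2}<\frac4{3g}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:slope}}
We first prove (2) and (3) for $s_0$. The moves of Lemma~\ref{lem:mono} generate the dominance order. Its least element is $(3,3,2^{g-4})$ and its greatest is $(g+1,1^{g-3})$.

By \eqref{eq:rec}, the number $V_\nu+9$ is a mean, with positive weights, of the $v(\nu-e_j)$ for $\nu_j\geq2$. Taking $\nu=(g+2,1^{g-3})$ gives
\begin{equation}\label{eq:vmax}
v(g+1,1^{g-3})=g^2+g+6,
\end{equation}
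for which $s_0=9+\frac6{g(g+1)}$. Now take $\nu=\kappa+e_1$, with $k_1$ the largest entry. Lemma~\ref{lem:mono} shows that $v(\kappa)\le V_\nu+9=V+2(k_1-2)+10$. Together with \eqref{eq:v}, this gives
\begin{equation}\label{eq:vV}
6\le V+4<v(\kappa)\le V+2\sqrt V+10 .
\end{equation}
So $s_0(D_\kappa)>8+4/g>8+2^{3-g}=s_0(D^+)$, which proves (2).

The estimate in (3) follows from \eqref{eq:v} and \eqref{eq:vV}. The signatures $(n+4,2^{g-3-n},1^n)$ have $V=(n+1)(n+4)$. So $V/g$ can tend to any point of $[0,\infty]$, and every point of $[8,9]$ is a limit.

For (1), let $|J|=i-1$ with $i\le g/2$. Then $\int_0^wP_J\geq wP_J(w)/i$, so $\Phi_J\geq(2i-1-\|J\|)\av u/i$. The mean of $2i-1-\|J\|$ over these $J$ is $(g-2i)/(g-2)$. Dropping the terms $\Phi_{J^c}\geq0$, we obtain
\[
b_i\geq P(1)\frac{(g-3)!}2(g-i)\av{iV+2gu},
\]
with equality for $i=1$. Hence $b_i\geq\frac{g-i}{g-1}b_1>b_1/2$. For $D^\pm$, the table \eqref{eq:spin} gives $b_i\geq b_1$. In all cases $s_0<10$ and $A\cdot D=0$, so $b_1=(12-s_0)b_0>2b_0$. Thus $b_0$ is the least boundary coefficient. \qed

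\medskip
The upper bound in (2) concerns $D_\kappa$ as a whole. By \eqref{eq:spin}, the component $D^-$ satisfies it for $g\geq9$ and exceeds it for $4\le g\le8$.

\section{The position in the effective cone}

We now prove Theorem~\ref{thm:cone}. For any class,
\begin{gather*}
6\bigl(ga-(8g+4)b_0\bigr)=\beta-6\alpha,\qquad(18g-6)b_0-(2g-1)a=\tfrac{g+1}2\,\alpha,\\
4(a-9b_0)=\frac\beta{(g-1)(g-2)}-\alpha .
\end{gather*}
From \eqref{eq:spin} we compute
\begin{align*}
\alpha(D^+)&=c(g-1)\bigl(2^{g-1}-\tfrac{4g-2}{g+1}\bigr),&
(\beta-6\alpha)(D^-)&=c(g-2)(9\cdot2^g-6g-12),\\
\alpha(D^-)&=c\,\tfrac{g-2}{g+1}\bigl(2^{g-1}(g-7)+4g+2\bigr),&
4(a-9b_0)(D^-)&=c\bigl(2^{g-1}(10-g)-4g+4\bigr).
\end{align*}
In particular $s_0(D^-)>8+4/g$. The two functions in the right-hand column are negative on $D^+$. With $S=4^{g-1}(g-1)!$, both $D^\pm$ therefore satisfy
\begin{equation}\label{eq:S}
\alpha\le S/2,\qquad\beta-6\alpha\le6S,\qquad4(a-9b_0)\le S .
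\end{equation}
Write the formula of Theorem~\ref{thm:class} as $D=M-D'$. Put $\rho=\rho^\epsilon_g$ and $\rho'=\rho^{-\epsilon}_{g-1}$, so that $E_1=\rho'N$.

\subsection{The slope for $k=1$}
It suffices to show that $\alpha(D)>0$ and $(\beta-6\alpha)(D)>0$. We have
\[
\alpha(M)=N\Bigl(\rho+\frac{3g-1}{g+1}(\rho'-\rho)\Bigr),\qquad
(\beta-6\alpha)(M)=N\bigl(\rho(V-6)-(4g+2)(\rho'-\rho)\bigr).
\]

Suppose that $\mu$ is not of spin type. Then $\rho=\rho'=1$ and $V\geq9$, which settles the case $D'=0$. If $D'\neq0$, then $\mu=(\nu,-p)$ with $\nu$ positive and $p\geq2$, and
\[
\alpha(D')=(g-1)!\sum_{\nu_j>p}(\nu_j-p+1)(\nu_j-p)\prod_{l\neq j}\nu_l\int_0^1u^2\,P\big|_{\nu-pe_j}\,du .
\]
This only increases if we replace $p$ by $1$ in each term and sum over all $j$. Let $P$ be the polynomial of $\nu$. By \eqref{eq:shift} and $\sum(\nu_j-2)=p+2$,
\[
\alpha(D')\le(g-1)!\,P(1)\int_0^1u^2\bigl((p+2)P+uP'\bigr)du\le\frac{p+2}3(g-1)!\,P(1)^2\le\frac N3 .
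\]
Each $\kappa=\nu-pe_j$ has $V_\kappa\le V_\mu-16$. So \eqref{eq:vV} gives $v(\kappa)-6\le2V_\kappa+5<3(V_\mu-6)$. Hence $(\beta-6\alpha)(D')<N(V_\mu-6)$, and both inequalities follow.

Suppose that $\mu$ is of spin type. Then $\rho'-\rho=-3\epsilon2^{-g-1}$. The numbers $m_j-2$ are even with sum zero, and one of them is at most $-4$, so $V\geq24$. It follows that
\[
\alpha(M)\geq\tfrac{13}{40}N,\qquad(\beta-6\alpha)(M)\geq\tfrac{27}4N .
\]
If $D'\ne0$, then $D'=nD^\epsilon$ and there are two possibilities. Either $\mu=(4+p,2^{g-3},-p)$, with $n=5$ and $N\geq9S$, or $\mu=(4,2+p,2^{g-4},-p)$, with $n\le6$ and $N\geq16S$. In both cases $nS\le\frac59N$. By \eqref{eq:S}, $\alpha(D')\le\frac5{18}N$ and $(\beta-6\alpha)(D')\le\frac{10}3N$, as required.

\subsection{The slope for $k\geq2$}
We have $\prod_p(1-p^{-8})>0.99$, and $k\geq3$ in the spin case. So $k^2\rho>3.9$ in every case, and
\[
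4(a-9b_0)(M)\geq(2k^2\rho-3\rho')N-36\,\Xi>4.8\,N-36\,\Xi .
\]
At most one of $\Xi$ and $D'$ is non-zero. If $\mu$ is divisible, the bound $\dJ[J]\le(|J|+1)!\,P_J(1)^2$ gives
\[
36\,\Xi\le6\varphi(k)(2g-2)k^{2-2g}N<N .
\]

If $D'\neq0$, then exactly two entries $m_j,m_l$ are not divisible by $k$. So $D'=(n+1)D^\epsilon_\kappa$ with $n=(m_j+m_l)/k$. In the spin case $n\le4$ and $N\geq9S$, so $4(a-9b_0)(D')<N$ by \eqref{eq:S}.

Outside the spin case, let $\Pi$ be the product of the other entries of $\kappa$. Apply \eqref{eq:rec} with the entry $n$ raised by one. All the values of $\alpha$ are positive, so
\[
\alpha(D')\le(g-1)!\,(n+1)^2\Pi^2\le N .
\]
The second inequality holds because $k^{g-3}|m_jm_l|\geq2n\geq n+1$. By \eqref{eq:vmax}, $v(\kappa)\le\frac{13}3(g-1)(g-2)$. So $4(a-9b_0)(D')\le\frac{10}3N$.

Thus $a>9b_0$ for $D$ in every case. If $\mu$ is not divisible, \eqref{eq:A} gives $12b_0-a=b_1$. This is non-negative because the curves $C_1$ sweep out $\Delta_1$. If $\mu$ is divisible, then $12b_0-a\geq E_1>0$ by Theorem~\ref{thm:class}. Hence $b_0>0$ and $9<s_0\le12$. This proves Theorem~\ref{thm:cone}(1).

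\subsection{The remaining Moriwaki inequalities}
It remains to prove $i(g-i)a>(2g+1)b_i$ for $i\geq1$.

Let $\mu$ be divisible. The class $\WW$ satisfies these inequalities, and $i(g-i)/(2g+1)\geq1/3$. So it suffices to show that $E_i+E_{g-i}<\frac23k^2\rho N$. The right side exceeds $2.6\,N$. Since $\ell_J\le i$ for $|J|=i-1$, the bound on $\dJ[J]$ gives $E_i\le i^2k^{2-2i}N\le N$ for $1\le i\le g-1$. This settles the divisible case.

Now let $D$ be $D_\kappa$, $D^-$, or $D_\mu^{k,\epsilon}$ with $\mu$ not divisible. Let $n\in\{g-2,g-1\}$ be the number of marked points. Consider the map $f\colon\overline{\MM}_{0,g}\to\Mgb$ that attaches a fixed elliptic tail at each marked point of a rational spine. We claim that $D$ does not contain the image of $f$.

Suppose that a general curve in the image is a limit of the stratum. Let $n'$ be the number of points of the spine, other than nodes, to which marked points specialise. Let $e$ be the number of tails, nodes included, to which none specialises. Then $e\geq n'+g-n$. By (R), the limit differential on the spine has residue zero at these $e$ nodes. Its stratum is $\MM_{0,g+n'}$, and the locus where these residues vanish must dominate $\MM_{0,g}$. So this locus has codimension at most $n'$.

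By Lemma~\ref{lem:dim}(c) it follows that $n=g-1$ and $e=n'+1$, and that the differential is the $k$-th power of an abelian differential with no other poles. The equality $e=n'+1$ means that each of the $n'$ points, and each occupied tail, receives exactly one marked point. The orders there are $m_j$ and $m_j-2k$ respectively. So $\mu$ is divisible, which is a contradiction.

Let $B_i\subset\overline{\MM}_{0,g}$, for $2\le i\le[g/2]$, be the symmetric boundary divisors. By \cite[\S6F]{HM} we have $f^*\lambda=f^*\delta_0=0$, $f^*\delta_i=B_i$ and $f^*\delta_1=-\sum\frac{i(g-i)}{g-1}B_i$. So
\[
f^*D=\sum_{i\geq2}\Bigl(\frac{i(g-i)}{g-1}b_1-b_i\Bigr)B_i
\]
is a symmetric effective class. Keel and McKernan \cite{KM} showed that the $B_i$ are a basis of the symmetric classes and generate their effective cone. Hence $b_i\le\frac{i(g-i)}{g-1}b_1$.

Finally, $A\cdot D=0$ and $s_0(D)>8+4/g$ give $b_1=12b_0-a<\frac{g-1}{2g+1}a$. This proves \eqref{eq:mor}. The theta-null divisor fails \eqref{eq:mor}, since $s_0(D^+)<8+4/g$. The proof of Theorem~\ref{thm:cone} is complete. \qed

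\end{document}
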